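\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbb Q_p}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\barK}{\overline K}
\newcommand{\barD}{\overline D}
\newcommand{\barS}{\overline S}
\newcommand{\kcyc}{K_{\mathrm{cyc}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\frg}{\mathfrak g}
\DeclareMathOperator{\Rep}{Rep}
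\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Sen theory over deeply ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80, 11S15, 11S25}

\begin{abstract}
We study Sen theory over an arbitrary algebraic extension $L$ of $K$, where $K$ is a finite extension of $\qp$. We first prove that semilinear $\mathbb C_p$-representations of $G_K$ descend to the uncompleted field $L$, functorially and compatibly with tensor products, if and only if $L$ is deeply ramified. We classify all such descents, and extend the construction to $\mathbf B_{\mathrm{dR}}^+$-representations. We then determine the Galois extensions for which the descent can be made equivariant, and those for which Sen's equivalence of categories holds. Finally, we determine the extensions over which the category of $\mathbb C_p$-representations has a fibre functor.
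\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $K$ be a finite extension of $\qp$, let $C$ be the completion of an algebraic closure $\barK$, and let $G_K=\Gal(\barK/K)$. In \cite{Sen80}, Sen shows that every semilinear $C$-representation of $G_K$ descends canonically to the cyclotomic extension $\kcyc=K(\mu_{p^\infty})$. His argument has two steps. The first is almost \'etale descent, from $C$ to the completion of $\kcyc$. The second is \emph{decompletion}, from that completion to $\kcyc$ itself.

The first step works for every extension which is deeply ramified in the sense of Coates--Greenberg \cite{CG96}. The second step rests on Tate's normalized traces, which are not available for most towers; this difficulty is the subject of the introduction of Berger--Colmez \cite{BC16}. Decompletion has since been achieved for Lubin--Tate towers \cite{BC16} and for the Kummer tower \cite{GMW}, in each case by means of a $p$-adic Lie group attached to the tower. For a general $p$-adic Lie extension $L/K$, the theory of \cite{BC16} descends representations to a field of locally analytic vectors, which is transcendental over $L$ once the group has dimension at least $2$.

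In this paper we determine all the extensions over which decompletion is possible. We begin by making the problem precise. Throughout, $L$ is a field with $K\subset L\subset\barK$, not necessarily Galois over $K$. We write $G_L=\Gal(\barK/L)$, and $\wh L$ for the closure of $L$ in $C$. Let $\Rep_{G_K}(C)$ be the category of finite dimensional $C$-vector spaces with a continuous semilinear $G_K$-action.

\begin{defn}\label{def:sen}
A \emph{Sen functor over $L$} assigns to each $W\in\Rep_{G_K}(C)$ an $L$-subspace $S(W)\subset W^{G_L}$, in such a way that:
\begin{enumerate}
\item the map $C\otimes_LS(W)\to W$ is bijective;
\item every morphism $W\to W'$ sends $S(W)$ into $S(W')$;
\item $S(C)=L$, and $S(W\otimes_CW')=S(W)\otimes_LS(W')$.
\end{enumerate}
\end{defn}

When $L$ is deeply ramified, condition (1) alone can be met by choosing a basis of each $W^{G_L}$. The content of the definition lies in (2) and (3).

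\begin{question}\label{question}
For which $L$ does there exist a Sen functor? If $L/K$ is Galois, when can its values be chosen stable under $\Gal(L/K)$, and when does it give an equivalence of categories, as it does for $\kcyc$?
\end{question}

\subsection{Sen functors and deep ramification}
Our substitute for a Lie group is a single cocycle on $G_K$.

\begin{notation}
Let $\chi$ be the cyclotomic character and let $\ell=\log\chi$. Let $B=\mathbf B_{\mathrm{dR}}^+$, with its usual uniformizer $t$. Recall that $\barK\subset B$, that $B/tB=C$, and that $tB/t^2B=C(1)$. A \emph{$B$-representation} is a finitely generated $B$-module with a continuous semilinear $G_K$-action. The phrase ``for $g$ near $1$'' means ``for all $g$ in some open subgroup''.
\end{notation}

\begin{defn}\label{def:an}
Let $\xi$ be a generator of the ideal $tB$, and let $W$ be a $B$-representation killed by $t^m$. For $g\in G_K$ near $1$, put
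\[c_\xi(g)=\log\big(g(\xi)/\xi\big)\in B/t^mB.\]
A series $\sum_{k\ge0}w_kY^k\in W[[Y]]$ is \emph{convergent} if $\|w_k\|\le R^{k+1}$ for some $R$ and all $k$. A vector $w\in W$ is \emph{$\xi$-analytic} if there is a convergent series such that
\[g(w)=\sum_{k\ge0}c_\xi(g)^k\,w_k\qquad\text{for $g\in G_K$ near $1$.}\]
Let $\barD_\xi(W)$ be the set of $\xi$-analytic vectors, and put
\[D_\xi(W)=\barD_\xi(W)\cap W^{G_L}.\]
If $m=1$, these notions depend only on the image of $\xi$ in $C(1)$. For $C$-representations we therefore allow $\xi$ to be any nonzero element of $C(1)$.
\end{defn}

Let $\wt L\subset C$ be the field of elements which are fixed by some open subgroup of $G_L$. The following is our main theorem.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item \emph{(Thm.~\ref{thm:exist}).} There is a Sen functor over $L$ if and only if $L/K$ is deeply ramified.
\item \emph{(Thm.~\ref{thm:exist}).} Suppose $L/K$ is deeply ramified. Then $C(1)^{G_L}\ne0$, and $D_\xi$ is a Sen functor for every nonzero $\xi\in C(1)^{G_L}$. The operator $w\mapsto w_1$ on $D_\xi(W)$ is the restriction of the classical Sen operator of $W$.
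\item \emph{(Thm.~\ref{thm:class}).} Fix such a $\xi$. The Sen functors over $L$ are in bijection with the pairs $(\lambda,\nu)$, where
\[\lambda:\barK\to\wt L/\barK\ \text{ is additive and $G_L$-equivariant},\qquad \nu\in\wh L/L.\]
The functors of the form $D_{\xi'}$ are those for which $\lambda(s)=s\nu$ for all $s$.
\end{enumerate}
\end{theorem}

The same construction gives an analogue of Fontaine's module $D_{\mathrm{dif}}^+$ from \cite{Fon04}, in which \emph{any} invariant uniformizer may serve as the variable.

\begin{theorem}[Thm.~\ref{thm:dR}]\label{thm:introdR}
Suppose $L/K$ is deeply ramified. Then $tB$ has generators fixed by $G_L$. Let $\xi$ be one of them, and let $W$ be a $B$-representation. Then $D_\xi(W):=\varprojlim_mD_\xi(W/t^mW)$ is a finitely generated $L[[\xi]]$-module, equipped with a connection over $\xi\frac{d}{d\xi}$, and
\[B\otimes_{L[[\xi]]}D_\xi(W)\xrightarrow{\ \simeq\ }W.\]
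The functor $D_\xi$ is exact and compatible with tensor products.
\end{theorem}

\subsection{Galois actions and fibre functors}
Suppose $L/K$ is Galois with group $\Gamma$. Let $\Rep_\Gamma(L)$ be the category of finite dimensional $L$-vector spaces with a continuous semilinear $\Gamma$-action, where $L$ has the $p$-adic topology. By a \emph{subtower} of $L$ we mean a Galois extension $M/F$ with $K\subset F\subset M\subset L$ and $[F:K]<\infty$.

\begin{theorem}[Thms.~\ref{thm:stable} and \ref{thm:equiv}]\label{thm:introgal}
Suppose $L/K$ is Galois.
\begin{enumerate}
\item There is a Sen functor over $L$ with $\Gamma$-stable values if and only if some subtower of $L$ is a ramified $\zp$-extension.
\item The base change functor $\Rep_\Gamma(L)\to\Rep_{G_K}(C)$ is an equivalence if and only if some subtower of $L$ is a ramified $\zp$-extension and no subtower is a $p$-adic Lie extension of dimension at least $2$.
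\end{enumerate}
\end{theorem}

In the other direction, one can weaken Def.~\ref{def:sen} by forgetting the inclusion $S(W)\subset W^{G_L}$. What remains is a fibre functor on the $K$-linear Tannakian category $\Rep_{G_K}(C)$.

\begin{theorem}[Thm.~\ref{thm:fibre}]\label{thm:introfibre}
The category $\Rep_{G_K}(C)$ has a fibre functor over $L$ if and only if $p^\infty$ divides $[L:K]$.
\end{theorem}

\begin{remark}
The four properties above are all different.
\begin{enumerate}
\item The unramified $\zp$-extension has a fibre functor, but no Sen functor.
\item An extension with group $\mathrm{SL}_2(\zp)$ has a Sen functor, but no $\Gamma$-stable one.
\item A Lubin--Tate extension of $K\neq\qp$ has a $\Gamma$-stable Sen functor, but base change is not an equivalence.
\end{enumerate}
\end{remark}

\subsection{Discussion of the literature}

\begin{remark}
We list the earlier work closest to Question~\ref{question}.
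\begin{enumerate}
\item Sen \cite{Sen80} treats infinitely ramified Lie extensions of dimension $1$, and Fontaine \cite{Fon04} treats $B$-representations over the cyclotomic tower.
\item For an infinitely ramified Lie extension $L$, Berger--Colmez descend $C$-representations to the field $\wh L^{\mathrm{la}}$ of locally analytic vectors, and in the Lubin--Tate case further to $L$ \cite[Thms.~1.7 and 1.12]{BC16}. Their Prop.~1.5 shows that Sen's finite vectors do not suffice for open subgroups of $\mathrm{SL}_2(\zp)$. This is an instance of the obstruction in Thm.~\ref{thm:introgal}(1).
\item Gao--Min--Wang construct a Sen functor over the Kummer tower \cite[\S7]{GMW}, using locally analytic vectors for its Galois closure. They treat $B$-representations over that tower in \cite{GMWdR}. The Sen functors of (1)--(3) for the cyclotomic, Lubin--Tate and Kummer towers are all of the form $D_\xi$; see Example~\ref{ex:known}.
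\item For a Lie extension satisfying an orientability condition, Gao--Porat--Poyeton \cite{GPP} attach to a $B$-representation a regular connection over a power series ring with coefficients in $\wh L^{\mathrm{la}}$. Their modules keep the action of $\Gamma$. Those of Thm.~\ref{thm:introdR} in general do not, but they have coefficients in $L$ and need no hypothesis beyond deep ramification.
\end{enumerate}
As far as we know, no Sen functor had been constructed for a general Lie extension, or for a general arithmetically profinite extension.
\end{remark}

\begin{remark}
We also indicate where the ingredients come from, and what is not proved here.
\begin{enumerate}
\item The cyclotomic theory is an input to our proofs. Translation by a cocycle on convergent power series is the mechanism of Colmez's ring $\mathbf B_{\mathrm{Sen}}$ \cite{Col94}. The device of approximating a period by an algebraic number, and then exponentiating the Sen operator, appears in the proof of \cite[Thm.~3.4]{BC16}. Our observation is that Def.~\ref{def:an} describes the result intrinsically, with no reference to a Lie group.
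\item The division algebras used in Thm.~\ref{thm:introfibre} were noticed by Sen and Fontaine \cite{Sen80,Fon04}. We bound their index from below using a computation of Ansch\"utz--Heuer--Le Bras \cite{AHLB}.
\item We make no claim about overconvergence over a Robba ring attached to $L$. For Frobenius-iterate towers, that question is treated by Du--Liu \cite{DL}.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:review} we recall the results that we use. In \S\ref{sec:an} we study $\xi$-analytic vectors, and show that their dimension does not depend on $\xi$. In \S\ref{sec:sen} we construct and classify Sen functors. In \S\ref{sec:gal} we treat Galois extensions, and in \S\ref{sec:fibre} we treat fibre functors.

\section{Cyclotomic Sen theory and deep ramification: a review}\label{sec:review}

In this section we state the known results on which the paper relies. We use freely the Ax--Sen--Tate theorem $C^{G_L}=\wh L$. We also use Hilbert 90 in the following form: if $G_L$ acts semilinearly on a $\barK$-vector space $V$, with open stabilizers, then $V=\barK\otimes_LV^{G_L}$.

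\subsection{The cyclotomic tower}

\begin{theorem}[{\cite[\S3]{Tat67}}]\label{thm:tate}
Let $F/K$ be a finite extension.
\begin{enumerate}
\item We have $C(1)^{G_F}=0$.
\item The $F$-vector space $H^1(G_F,C)$ has dimension $1$. It is spanned by the class of any continuous homomorphism $G_F\to\zp$ which is nontrivial on inertia.
\end{enumerate}
\end{theorem}

For a $B$-representation $W$ of finite length, let $W_f$ be the union of the finite dimensional $G_K$-stable $K$-subspaces of $W^{G_{\kcyc}}$.

\begin{theorem}\label{thm:cyc}
\begin{enumerate}
\item \emph{(\cite{Sen80}, \cite[Thm.~3.6]{Fon04}).} The map $B\otimes_{\kcyc[[t]]}W_f\to W$ is bijective.
\item \emph{(\cite[Thm.~3.2]{BC16}).} If $tW=0$, then $W_f$ is the space of locally analytic vectors of $W^{G_{\kcyc}}$ for the action of $\Gal(\kcyc/K)$.
\end{enumerate}
\end{theorem}

For $W\in\Rep_{G_K}(C)$, the \emph{Sen operator} $\Theta$ is the $C$-linear endomorphism of $W$ such that each $w\in W_f$ satisfies $g(w)=\exp(\ell(g)\Theta)w$ for $g$ near $1$. It commutes with $G_K$, satisfies the Leibniz rule on tensor products, and is unchanged when $K$ is replaced by a finite extension.

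\begin{theorem}[{\cite[Thm.~11]{Sen80}}]\label{thm:senlie}
Let $V$ be a finite dimensional continuous $\qp$-representation of $G_K$, and let $\frg\subset\End(V)$ be the Lie algebra of the image of $G_K$. Then the Sen operator of $C\otimes_{\qp}V$ lies in $C\otimes_{\qp}\frg$.
\end{theorem}

\begin{theorem}[\cite{Col12}]\label{thm:dense}
For every $m\ge1$, the field $\barK$ is dense in the Banach algebra $B/t^mB$.
\end{theorem}

\subsection{Deeply ramified extensions}
The extension $L/K$ is \emph{deeply ramified} if the valuations of the differents $\mathfrak D_{F/K}$ are unbounded as $F$ runs through its finite subextensions \cite[\S2]{CG96}. In that case $H^1(G_L,\GL_d(C))$ is trivial for all $d$, by almost \'etale descent \cite[Thm.~1.1]{BC16}. The next statement is known, cf.\ \cite{IZ99}; we include a proof.

\begin{prop}\label{prop:deep}
The following are equivalent.
\begin{enumerate}
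\item $L/K$ is deeply ramified.
\item The ideal $tB$ has a generator fixed by $G_L$.
\item $C(1)^{G_L}\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). Every semilinear $C$-representation of $G_L$ is then trivial. Hence $C(1)^{G_L}\neq0$, and $H^1(G_L,C(i))=0$ for all $i$. A nonzero invariant element of $tB/t^2B$ can therefore be lifted successively to an invariant element of each $tB/t^mB$. This proves (2), and clearly (2) implies (3).

Now suppose that $p^c\in\mathfrak D_{F/K}$ for all finite $F\subset L$. Then $L\cap\kcyc$ is finite over $K$. Replacing $K$ by this field, we may assume that $L$ and $\kcyc$ are linearly disjoint. Let $F\subset L$ and $F'\subset\kcyc$ be finite over $K$. Duality for the trace form of $FF'/F'$ gives
\[\mathcal O_{FF'}\subset\mathfrak D_{F/K}^{-1}\otimes_{\mathcal O_K}\mathcal O_{F'}\subset p^{-c}\,\mathcal O_F\otimes_{\mathcal O_K}\mathcal O_{F'}.\]
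So the completion of $L\kcyc$ is $\wh L\,\wh\otimes_K\,\wh K_{\mathrm{cyc}}$, and
\[C(1)^{G_L}=\big(\wh L\,\wh\otimes_K\,\wh K_{\mathrm{cyc}}(1)\big)^{\Gal(\kcyc/K)}.\]
Expand an element of the right hand side in a Banach basis of $\wh L$ over $K$. Its coefficients lie in $C(1)^{G_K}=0$. Thus (3) fails.
\end{proof}

\section{Analytic vectors attached to a uniformizer}\label{sec:an}

In this section we study $\barD_\xi(W)$. The field $L$ plays no role, and $\xi$ is an arbitrary generator of $tB$.

\begin{notation}
Let $W$ be a $B$-representation killed by $t^m$. We give $B_m=B/t^mB$ its usual Banach algebra norm, which is $G_K$-invariant. We give $W$ a norm defining its topology, with $\|bw\|\le\|b\|\|w\|$. Recall that $B$-submodules of $W$ are closed, and that $B$-linear maps between modules of finite length are continuous and strict.

Writing $\xi=bt$, we have $g(\xi)/\xi=\chi(g)g(b)/b$. So $c_\xi$ is defined and continuous near $1$, and
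\begin{equation}\label{eq:cocycle}
c_\xi(gh)=c_\xi(g)+g(c_\xi(h))\qquad\text{for $g,h$ near $1$.}
\end{equation}
For a convergent series $T=\sum w_kY^k$ and $g\in G_K$, we put $gT=\sum g(w_k)Y^k$. Suppose that $\|w_k\|\le R^{k+1}$ for all $k$, and that $\eta\in B_m$ satisfies $\|\eta\|<1/R$. Then $T(\eta)$ is defined, and the series $T(Y+\eta)$ satisfies the same bounds as $T$.
\end{notation}

\subsection{Taylor series}

\begin{lemma}\label{lem:unique}
Let $T$ be a convergent series such that $T(c_\xi(g))=0$ for $g$ near $1$. Then $T=0$.
\end{lemma}

\begin{proof}
By Thm.~\ref{thm:tate}(1), no open subgroup of $G_K$ fixes the image of $\xi$ in $C(1)$. Hence the image of $c_\xi(g)$ in $C$ is nonzero for some $g$ arbitrarily close to $1$.

Suppose $T\ne0$, and let $i$ be maximal such that all coefficients of $T$ lie in $t^iW$. The image of $T$ over the $C$-vector space $t^iW/t^{i+1}W$ is a nonzero convergent series. It has nonzero roots arbitrarily close to $0$, which is impossible.
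\end{proof}

Thus a $\xi$-analytic vector $w$ determines the series in Def.~\ref{def:an}. We denote it by $T_w=\sum w_kY^k$. Note that $w_0=w$. We put $\nabla w=w_1$.

\begin{lemma}\label{lem:funceq}
If $w\in\barD_\xi(W)$, then $gT_w=T_w(Y+c_\xi(g))$ for $g$ near $1$.
\end{lemma}

\begin{proof}
Put $T_g=T_w(Y+c_\xi(g))$. For $g,h$ in a small open subgroup, \eqref{eq:cocycle} gives
\[T_g\big(g(c_\xi(h))\big)=T_w(c_\xi(gh))=g(h(w))=g\big(T_w(c_\xi(h))\big).\]
Apply $g^{-1}$. We find that $g^{-1}T_g-T_w$ vanishes at $c_\xi(h)$ for $h$ near $1$. By Lemma~\ref{lem:unique}, this series is zero.
\end{proof}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The operator $\nabla$ preserves $\barD_\xi(W)$, and $T_w=\sum_k\nabla^k(w)Y^k/k!$.
\item If $w\in W$ and $w'\in W'$ are $\xi$-analytic, then so is $w\otimes w'$, and the Leibniz rule holds. The set $\barD_\xi(W)$ is a $\barK[[\xi]]$-module, and $\nabla(fw)=\xi\frac{df}{d\xi}w+f\nabla w$.
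\item The functor $\barD_\xi$ is left exact.
\item We have $\barD_{a\xi}(W)=\barD_\xi(W)$ for $a\in\barK^\times$. Each $h\in G_K$ induces a bijection $\barD_\xi(W)\to\barD_{h(\xi)}(W)$ which commutes with $\nabla$.
\item The kernel of $\nabla$ on $\barD_\xi(W)$ is $\barK\otimes_KW^{G_K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compare the coefficients of $Y$ in Lemma~\ref{lem:funceq}. This gives $g(w_1)=T_w'(c_\xi(g))$, so $T_{\nabla w}=T_w'$.

For (2), multiply Taylor series. The elements of $\barK$ are $\xi$-analytic in $B_m$ with constant series, and $\xi$ is $\xi$-analytic with series $\xi e^Y$.

For (3), functoriality is clear. Let $W'\subset W$ be a subrepresentation, and let $w\in W'\cap\barD_\xi(W)$. By Lemma~\ref{lem:unique} applied to $W/W'$, the coefficients of $T_w$ lie in $W'$. So $w\in\barD_\xi(W')$.

For (4), note that $c_{a\xi}=c_\xi$ near $1$, and that $c_{h(\xi)}(g)=h(c_\xi(h^{-1}gh))$. The second formula gives $g(hw)=(hT_w)(c_{h(\xi)}(g))$ for $g$ near $1$.

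For (5), Item (1) and Lemma~\ref{lem:unique} show that the kernel consists of the vectors of $W$ with open stabilizer. Now apply Hilbert 90.
\end{proof}

\subsection{Change of uniformizer}

\begin{construction}\label{cons:transport}
Let $\xi$ and $\xi'$ be two generators of $tB$. Let $V\subset\barD_\xi(W)$ be a finite dimensional $\barK$-subspace. Choose $R$ which bounds, as in Def.~\ref{def:an}, the Taylor series of the vectors in a basis of $V$. By Thm.~\ref{thm:dense}, there is $a\in\barK^\times$ such that $a\xi'/\xi$ is as close to $1$ in $B_m$ as we wish. We may therefore arrange that
\[\eta:=\log(a\xi'/\xi)\in B_m\]
satisfies $\|\eta\|<1/R$. Define a $\barK$-linear map
\[\Phi_\eta:V\to W,\qquad w\mapsto T_w(\eta).\]
\end{construction}

\begin{prop}\label{prop:transport}
For $w\in V$, the vector $\Phi_\eta(w)$ is $\xi'$-analytic, with Taylor series $T_w(Y+\eta)$. The map $\Phi_\eta$ is injective.
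\end{prop}

\begin{proof}
For $g$ near $1$ we have $g(a)=a$, and hence
\[c_{\xi'}(g)=c_\xi(g)+g(\eta)-\eta.\]
Using Lemma~\ref{lem:funceq}, we obtain
\[g(T_w(\eta))=(gT_w)(g(\eta))=T_w\big(g(\eta)+c_\xi(g)\big)=T_w\big(\eta+c_{\xi'}(g)\big).\]
This is the first assertion. If $\Phi_\eta(w)=0$, then $T_w(Y+\eta)=0$ by Lemma~\ref{lem:unique} for $\xi'$. Evaluating at $Y=-\eta$ gives $w=0$.
\end{proof}

\begin{theorem}\label{thm:bar}
Let $\xi$ be any generator of $tB$.
\begin{enumerate}
\item For every $B$-representation $W$ of finite length, the map
\begin{equation}\label{eq:bar}
B\otimes_{\barK[[\xi]]}\barD_\xi(W)\to W
\end{equation}
is bijective. The functor $\barD_\xi$ is exact and compatible with tensor products.
\item Let $W\in\Rep_{G_K}(C)$. Then $\nabla$ is the restriction of $\Theta$ to $\barD_\xi(W)$. If $\xi'$ is another generator, and $a\in\barK^\times$ is such that $a\xi'/\xi$ is close enough to $1$ in $C$, then
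\begin{equation}\label{eq:twist}
\barD_{\xi'}(W)=\exp(\eta\Theta)\,\barD_\xi(W),\qquad\eta=\log(a\xi'/\xi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: we have $\dim_{\barK}\barD_t(W)=\length(W)$.} Here $c_t=\ell$. The vectors of $W_f$ lie in finite dimensional representations of $\Gal(\kcyc/K)$, so they are $t$-analytic. By Thm.~\ref{thm:cyc}(1) and the faithful flatness of $B$ over $\barK[[t]]$, their $\barK$-span has dimension $\length(W)$.

For the opposite inequality, Lemma~\ref{lem:formal}(3) reduces us to the case $tW=0$. Given finitely many $t$-analytic vectors, there is a finite extension $F/K$ such that they are all fixed by $G_{F_{\mathrm{cyc}}}$ and locally analytic for $\Gal(F_{\mathrm{cyc}}/F)$. By Thm.~\ref{thm:cyc} for $F$, they lie in an $F_{\mathrm{cyc}}$-vector space of dimension $\dim_CW$. This proves the claim. In the case $tW=0$ it also shows that $\barD_t(W)=\barK\otimes_{\kcyc}W_f$, and that $T_w=\exp(Y\Theta)w$ on this space.

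\emph{Step 2: we have $\dim_{\barK}\barD_\xi(W)=\length(W)$.} By Prop.~\ref{prop:transport}, every finite dimensional subspace of $\barD_\xi(W)$ embeds into $\barD_t(W)$, and conversely. So the two spaces have the same dimension. In particular, one may take $V=\barD_\xi(W)$ in Construction~\ref{cons:transport}, and $\Phi_\eta$ is then a bijection onto $\barD_{\xi'}(W)$. Moreover $\barD_\xi$ is exact, since it is left exact and its dimension is additive.

\emph{Step 3: $C$-representations.} Apply Construction~\ref{cons:transport} to pass from $t$ to $\xi$. By Steps 1 and 2 we get $\barD_\xi(W)=\exp(\eta\Theta)\barD_t(W)$, with $\eta$ as small as we wish. For small $\eta$, the operator $\exp(\eta\Theta)$ is a $C$-linear automorphism of $W$. So \eqref{eq:bar} is bijective.

By Prop.~\ref{prop:transport}, the Taylor series of $v=\exp(\eta\Theta)w$ is $\exp(Y\Theta)v$. Hence $\nabla=\Theta$ on $\barD_\xi(W)$. Applying the construction once more, from $\xi$ to $\xi'$, gives \eqref{eq:twist}.

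\emph{Step 4: the general case.} The ring $B$ is faithfully flat over $\barK[[\xi]]$. So both sides of \eqref{eq:bar} are exact in $W$, and bijectivity follows from Step 3 by d\'evissage along the $t$-adic filtration. The map
\[\barD_\xi(W)\otimes_{\barK[[\xi]]}\barD_\xi(W')\to\barD_\xi(W\otimes_BW')\]
becomes bijective after base change to $B$. It is therefore bijective.
\end{proof}

\subsection{Vector spaces with an endomorphism}
Let $\mathcal E$ be the category of pairs $(V,\Theta)$, where $V$ is a finite dimensional $\barK$-vector space and $\Theta\in\End(V)$. Tensor products are defined by the Leibniz rule. By Thm.~\ref{thm:bar}, we have a tensor functor $\barD_\xi:\Rep_{G_K}(C)\to\mathcal E$. The following is a form of results of Sen.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item We have $\barK\otimes_K\Hom_{G_K}(W,W')=\Hom_{\mathcal E}(\barD_\xi(W),\barD_\xi(W'))$.
\item Every object of $\mathcal E$ is a direct summand of some $\barD_\xi(W)$.
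\end{enumerate}
\end{lemma}

\begin{proof}
A tensor functor between rigid categories preserves duals. So (1) is Lemma~\ref{lem:formal}(5) applied to $\Hom_C(W,W')$.

For (2), we may take $\xi=t$, by \eqref{eq:twist}. Let $A\in M_d(\barK)$. Choose a finite Galois extension $F/K$ which contains the entries of $A$, and for which $\ell(G_F)$ is small enough. Then $g\mapsto\exp(\ell(g)A)$ defines a semilinear action of $G_F$ on $C^d$, with $\barD_t(C^d)=(\barK^d,A)$. Let $W$ be the induced representation of $G_K$. Its restriction to $G_F$ has $C^d$ as a direct summand, and $\barD_t(W)$ depends only on that restriction.
\end{proof}

\section{Sen theory over a deeply ramified extension}\label{sec:sen}

In this section we prove Thms.~\ref{thm:main} and \ref{thm:introdR}. The point is that $c_\xi$ vanishes on $G_L$ when $\xi$ is fixed by $G_L$.

\subsection{Construction of Sen modules}

\begin{lemma}\label{lem:descent}
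Let $W$ be killed by $t^m$, and suppose that the image of $\xi$ in $tB/t^{m+1}B$ is fixed by $G_L$. Then $D_\xi(W)$ is stable under $\nabla$, and $\barK\otimes_LD_\xi(W)=\barD_\xi(W)$.
\end{lemma}

\begin{proof}
The cocycle $c_\xi$, with values in $B_m$, depends only on $\xi$ modulo $t^{m+1}$. By Lemma~\ref{lem:formal}(4), the group $G_L$ therefore acts on $\barD_\xi(W)$, semilinearly and commuting with $\nabla$. If $w\in\barD_\xi(W)$ and $g\in G_L$ is near $1$, then $g(w)=T_w(0)=w$. So stabilizers are open, and Hilbert 90 applies.
\end{proof}

\begin{theorem}\label{thm:exist}
There is a Sen functor over $L$ if and only if $L/K$ is deeply ramified. In that case, $D_\xi$ is a Sen functor for every nonzero $\xi\in C(1)^{G_L}$, and $\nabla=\Theta$ on $D_\xi(W)$.
\end{theorem}

\begin{proof}
If $S$ is a Sen functor, then $0\ne S(C(1))\subset C(1)^{G_L}$. So $L/K$ is deeply ramified, by Prop.~\ref{prop:deep}.

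Conversely, if $L/K$ is deeply ramified, the same proposition provides $\xi$. The conditions of Def.~\ref{def:sen}, and the equality $\nabla=\Theta$, follow from Thm.~\ref{thm:bar} and from Lemma~\ref{lem:descent} with $m=1$.
\end{proof}

\begin{theorem}\label{thm:dR}
Let $\xi$ be a generator of $tB$ fixed by $G_L$, and let $W$ be a $B$-representation. Then $D_\xi(W)=\varprojlim_mD_\xi(W/t^mW)$ is a finitely generated $L[[\xi]]$-module, $\nabla$ is a connection on it over $\xi\frac d{d\xi}$, and $B\otimes_{L[[\xi]]}D_\xi(W)=W$. The functor $D_\xi$ is exact and compatible with tensor products.
\end{theorem}

\begin{proof}
Put $D_m=D_\xi(W/t^mW)$. This is an $L[[\xi]]$-module, because $\xi$ is fixed by $G_L$. By Thm.~\ref{thm:bar} and Lemma~\ref{lem:descent}, we have $B\otimes_{L[[\xi]]}D_m=W/t^mW$. Since $B$ is faithfully flat over $L[[\xi]]$, the maps $D_{m+1}/\xi^mD_{m+1}\to D_m$ are bijective.

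It follows that the limit $D_\xi(W)$ is finitely generated, with reduction $D_m$ modulo $\xi^m$. The map $B\otimes_{L[[\xi]]}D_\xi(W)\to W$ is then a map of finitely generated $B$-modules which is bijective modulo every $t^m$. So it is bijective. Exactness and compatibility with tensor products follow by faithful flatness. The assertion on $\nabla$ is Lemma~\ref{lem:formal}(2).
\end{proof}

\begin{example}\label{ex:known}
\begin{enumerate}
\item Let $L=\kcyc$ and $\xi=t$. Then $D_\xi(W)=W_f$ for $W$ of finite length. We recover the modules of Sen and Fontaine.
\item Let $L$ be a Lubin--Tate extension of $K$, with character $\chi_{\mathrm{LT}}:G_K\to\mathcal O_K^\times$. By \cite{Tat67}, there is a nonzero $\xi\in C(1)$ with $g(\xi)=\chi_{\mathrm{LT}}(g)\xi$. Then $c_\xi=\log\chi_{\mathrm{LT}}$. So $D_\xi(W)$ is the space of locally $K$-analytic vectors of $W^{G_L}$, as in \cite[Thm.~1.12]{BC16}.
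\item Let $L=\bigcup_nK(\pi^{1/p^n})$ for a uniformizer $\pi$, and let $\xi\in C(1)$ be the class of $[\pi^\flat]-\pi$. Let $\kappa:G_K\to\zp$ be the Kummer cocycle of $\pi$. Then
\[g(\xi)=\xi+\pi\kappa(g)t,\qquad c_\xi(g)=\log\big(1+\kappa(g)\,\pi t/\xi\big).\]
So the vectors of $D_\xi(W)$ are locally analytic for $\Gal(L\kcyc/\kcyc)$. Thus $D_\xi(W)$ is contained in the Sen module of \cite[\S7.3]{GMW}. Both have dimension $\dim_CW$ over $L$, so they are equal.
\end{enumerate}
\end{example}

\subsection{Classification of Sen functors}
We assume that $L/K$ is deeply ramified, and we fix a nonzero $\xi\in C(1)^{G_L}$.

\begin{notation}
Each class in $\wt L/\barK$ has arbitrarily small representatives. Each class in $\wt L^\times/\barK^\times$ has representatives arbitrarily close to $1$. Near $0$ and $1$, the functions $\exp$ and $\log$ preserve both $\barK$ and $\wt L$. They therefore induce a $G_L$-equivariant isomorphism
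\[\wt L/\barK\simeq\wt L^\times/\barK^\times,\qquad x\mapsto e^x.\]
By the additive form of Hilbert 90, we have $(\wt L/\barK)^{G_L}=\wh L/L$.

For $V\in\mathcal E$, let $V=\bigoplus_{s\in\barK}V_s$ be the decomposition into generalized eigenspaces of $\Theta$, and let $N$ be the nilpotent part of $\Theta$.
\end{notation}

\begin{construction}
Let $\lambda:\barK\to\wt L/\barK$ be additive, and let $\nu\in\wt L/\barK$. For $V\in\mathcal E$, put
\[\barS_{\lambda,\nu}(V)=\bigoplus_{s\in\barK}e^{\lambda(s)}\exp(\nu N)\,V_s\ \subset\ \wt L\otimes_{\barK}V.\]
This subspace does not depend on the representatives chosen for $e^{\lambda(s)}$ and $\nu$. It is a $\barK$-form of $\wt L\otimes_{\barK}V$, and it is functorial in $V$ and compatible with tensor products. For $W\in\Rep_{G_K}(C)$ we write
\[\barS_{\lambda,\nu}(W)=\barS_{\lambda,\nu}(\barD_\xi(W))\subset W.\]
\end{construction}

\begin{theorem}\label{thm:class}
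The rule $(\lambda,\nu)\mapsto\big(W\mapsto\barS_{\lambda,\nu}(W)^{G_L}\big)$ is a bijection from
\[\Hom_{\mathbb Z[G_L]}(\barK,\wt L/\barK)\times\wh L/L\]
onto the set of Sen functors over $L$. For $u\in\wh L^\times$, the functor $D_{u\xi}$ corresponds to the pair given by $e^\nu=u$ and $\lambda(s)=s\nu$.
\end{theorem}

\begin{proof}
\emph{Step 1: extension to $\mathcal E$.} Let $S$ be a Sen functor, and let $\barS(W)$ be the $\barK$-span of $S(W)$. Since $W^{G_L}=\wh L\otimes_LD_\xi(W)$, the space $\barS(W)$ is a $\barK$-form of $\wt L\otimes_{\barK}\barD_\xi(W)$. By Lemma~\ref{lem:E}(1), every morphism $\barD_\xi(W)\to\barD_\xi(W')$ in $\mathcal E$ sends $\barS(W)$ into $\barS(W')$, after extension of scalars.

Let $V\in\mathcal E$. By Lemma~\ref{lem:E}(2), there are morphisms $i:V\to\barD_\xi(W)$ and $r:\barD_\xi(W)\to V$ with $ri=1$. The idempotent $ir$ preserves $\barS(W)$. So $\barS(V):=r(\barS(W))$ is a $\barK$-form of $\wt L\otimes_{\barK}V$.

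Let $f:V\to V'$ be a morphism, and let $i',r'$ be chosen for $V'$. The morphism $i'fr$ sends $\barS(W)$ into $\barS(W')$, so $f$ sends $\barS(V)$ into $\barS(V')$. Thus $\barS(V)$ is independent of the choices and is functorial in $V$. Using $r\otimes r'$, we see that it is compatible with tensor products.

\emph{Step 2: the parameters.} For $s\in\barK$, let $\mathbf 1_s$ be the line $\barK$ with $\Theta=s$. Then $\barS(\mathbf 1_s)=e^{\lambda(s)}\barK$ for a unique $\lambda(s)\in\wt L/\barK$. The map $\lambda$ is additive, because $\mathbf 1_s\otimes\mathbf 1_{s'}=\mathbf 1_{s+s'}$.

Let $J=\barK v_1\oplus\barK v_2$, with $\Theta v_1=0$ and $\Theta v_2=v_1$. Apply functoriality to $\mathbf 1_0\to J\to\mathbf 1_0$. We find that $v_1\in\barS(J)$, and that the $v_2$-coordinate of every element of $\barS(J)$ lies in $\barK$. Hence
\[\barS(J)=\barK v_1\oplus\barK(v_2+\nu v_1)=\exp(\nu N)J\]
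for a unique $\nu\in\wt L/\barK$.

By the Jordan normal form, every object of $\mathcal E$ is a direct sum of objects $\mathbf 1_s\otimes\mathrm{Sym}^nJ$. These are direct summands of $\mathbf 1_s\otimes J^{\otimes n}$. Therefore $\barS=\barS_{\lambda,\nu}$. The same argument shows that any pair $(\lambda,\nu)$ is determined by the subspaces $\barS_{\lambda,\nu}(W)\subset W$.

\emph{Step 3: descent to $L$.} An element $g\in G_L$ commutes with $\Theta$ and $N$, and maps $\barD_\xi(W)_s$ onto $\barD_\xi(W)_{g(s)}$. Hence
\[g\big(\barS_{\lambda,\nu}(W)\big)=\barS_{g\lambda g^{-1},\,g(\nu)}(W).\]
So all the spaces $\barS_{\lambda,\nu}(W)$ are $G_L$-stable if and only if $\lambda$ is equivariant and $\nu$ is invariant. In that case $G_L$ acts on them with open stabilizers, and their invariants form a Sen functor by Hilbert 90. Since $S(W)=\barS(W)^{G_L}$ for every Sen functor $S$, we obtain the bijection.

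The description of $D_{u\xi}$ follows from \eqref{eq:twist}, since $\exp(\eta\Theta)$ acts on the generalized eigenspace for $s$ as $\exp(s\eta)\exp(\eta N)$.
\end{proof}

\section{Sen modules with a Galois action}\label{sec:gal}

In this section $L/K$ is Galois with group $\Gamma$, and we prove Thm.~\ref{thm:introgal}. We first note that semilinear representations over $L$ become linear on an open subgroup.

\begin{lemma}\label{lem:baire}
Let $D\in\Rep_\Gamma(L)$, and fix a basis of $D$. There is a finite extension $F\subset L$ of $K$ such that the $F$-span of the basis is stable under $\Gal(L/F)$.
\end{lemma}

\begin{proof}
Write $L$ as an increasing union of finite Galois extensions $F_n/K$. Let $\Gamma_n$ be the set of elements of $\Gamma$ whose matrix lies in $\GL_d(F_n)$. It is a closed subgroup, and $\Gamma=\bigcup_n\Gamma_n$. By Baire's theorem, some $\Gamma_n$ is open. Choose $F\supset F_n$ with $\Gal(L/F)\subset\Gamma_n$.
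\end{proof}

\subsection{Existence of stable Sen modules}

\begin{theorem}\label{thm:stable}
The following are equivalent.
\begin{enumerate}
\item There is a Sen functor over $L$ with $\Gamma$-stable values.
\item The functor $\Rep_\Gamma(L)\to\Rep_{G_K}(C)$ is essentially surjective.
\item There is a nonzero $\xi\in C(1)^{G_L}$ such that the line $L\xi$ is $\Gamma$-stable.
\item Some subtower of $L$ is a ramified $\zp$-extension.
\end{enumerate}
For $\xi$ as in \emph{(3)}, the functor $D_\xi$ has $\Gamma$-stable values.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Applying (2) to $C(1)$ gives (3). Assume (3). By Lemma~\ref{lem:formal}(4), the space $\barD_\xi(W)$ is $G_K$-stable. Since $G_L$ is normal, so is $D_\xi(W)$. Together with Prop.~\ref{prop:deep} and Thm.~\ref{thm:exist}, this proves (1).

\emph{Proof that \emph{(3)} implies \emph{(4)}.} By Lemma~\ref{lem:baire}, for some finite $F\subset L$ the formula $\psi(g)=g(\xi)/\xi$ defines a continuous character $\Gal(L/F)\to F^\times$. Let $M\subset L$ be the fixed field of its kernel. Then $\xi\in C(1)^{G_M}$, so $M$ is deeply ramified by Prop.~\ref{prop:deep}. In particular, the inertia subgroup of $\Gal(M/F)$ is infinite. The group $\Gal(M/F)$ is a compact subgroup of $F^\times$, so it is the product of a finite group and some $\zp^r$. Hence it has a quotient $\zp$ in which the image of inertia is nontrivial.

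\emph{Proof that \emph{(4)} implies \emph{(3)}.} Let $\alpha:G_F\to\zp$ define a subtower as in (4). It vanishes on $G_L$. By Thm.~\ref{thm:tate}(2), there are $s\in F$ and $z\in C$ such that
\[\ell(g)+g(z)-z=s\alpha(g)\qquad(g\in G_F).\]
Choose $a\in\barK$ close to $z$, and put $\xi_0=\exp(z-a)\,t\in C(1)$. For $g$ in some open subgroup $U\subset G_F$ we have
\[g(\xi_0)=\exp(s\alpha(g))\,\xi_0.\]
Thus the line $\barK\xi_0$ is stable under $U$, and $\xi_0$ is fixed by $U\cap G_L$.

Let $g_1,\dots,g_n$ represent $G_K/U$. Choose $\xi_1\in C(1)$ such that
\[\xi_1^{\otimes n}=g_1(\xi_0)\otimes\dots\otimes g_n(\xi_0)\qquad\text{in }C(n).\]
The group $G_K$ permutes the lines $\barK g_i(\xi_0)$. So for every $g\in G_K$, the $n$-th power of $g(\xi_1)/\xi_1$ is algebraic. It follows that $\barK\xi_1$ is $G_K$-stable.

Since $G_L$ is normal, an open subgroup of $G_L$ fixes all the $g_i(\xi_0)$. On this subgroup, $g\mapsto g(\xi_1)/\xi_1$ is continuous with values in $\mu_n$, so it equals $1$ near $1$. By Hilbert 90, the line $\barK\xi_1$ contains a nonzero vector $\xi$ fixed by $G_L$. Then $L\xi=(\barK\xi_1)^{G_L}$ is $\Gamma$-stable.
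\end{proof}

\subsection{Comparison with Sen's equivalence}
Call $x\in\wh L$ a \emph{finite vector} if its $\Gamma$-conjugates span a finite dimensional $\qp$-vector space. It is enough to check this for the conjugates under an open subgroup.

\begin{lemma}\label{lem:finite}
Suppose that some subtower $M/F$ of $L$ is a $p$-adic Lie extension of dimension at least $2$. Then $\wh L$ contains a finite vector which does not lie in $L$.
\end{lemma}

\begin{proof}
Suppose that all finite vectors lie in $L$. Let $\frg$ be the Lie algebra of $\Gal(M/F)$, with its adjoint action. The coordinates of an element $y\in(C\otimes_{\qp}\frg)^{G_F}$ in a basis of $\frg$ are finite vectors. They are therefore algebraic, and fixed by an open subgroup. Hence $y$ is fixed by the adjoint action of an open subgroup, so $y$ is central in $C\otimes\frg$.

After enlarging $F$ inside $M$, Ado's theorem gives a faithful $\qp$-representation $V$ of $\Gal(M/F)$. By Thm.~\ref{thm:senlie}, the Sen operator $\Theta$ of $C\otimes V$ lies in $(C\otimes\frg)^{G_F}$. So it is central. The Sen operator of $C\otimes\frg$ is $\mathrm{ad}(\Theta)$, which is therefore zero. By Lemma~\ref{lem:formal}(5) and Thm.~\ref{thm:bar}, the space $C\otimes\frg$ is spanned by its $G_F$-invariants. These are central, so $\frg$ is abelian.

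Enlarging $F$ again, we may assume that $\Gal(M/F)=\zp^r$ with $r\ge2$. Let $\alpha_1,\alpha_2:G_F\to\zp$ be two of the coordinates. Since $H^1(G_F,C)$ has dimension $1$, some nontrivial $F$-linear combination $\alpha$ of them satisfies
\[\alpha(g)=g(x)-x\qquad(g\in G_F)\]
for some $x\in C$. Then $x\in\wh M$, and its $G_F$-conjugates lie in $x+F$. So $x$ is a finite vector. It is not algebraic, because $\alpha$ vanishes on no open subgroup. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $\Rep_\Gamma(L)\to\Rep_{G_K}(C)$ is an equivalence if and only if some subtower of $L$ is a ramified $\zp$-extension and no subtower is a $p$-adic Lie extension of dimension at least $2$.
\end{theorem}

\begin{proof}
Suppose the functor is an equivalence. The first condition holds by Thm.~\ref{thm:stable}. If the second fails, let $x$ be as in Lemma~\ref{lem:finite}, and let $V$ be the $\qp$-span of its conjugates. Multiplication $C\otimes_{\qp}V\to C$ is a morphism in $\Rep_{G_K}(C)$ which does not send $L\otimes_{\qp}V$ into $L$. So the functor is not full, a contradiction.

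Conversely, suppose both conditions hold. Let $\xi$ be as in Thm.~\ref{thm:stable}(3). Then $D_\xi$ is a functor to $\Rep_\Gamma(L)$, and $C\otimes_LD_\xi(W)=W$. It remains to show that $D_\xi(C\otimes_LD)=D$ for all $D\in\Rep_\Gamma(L)$.

Fix a basis of $D$. By Lemma~\ref{lem:baire}, for a large finite $F\subset L$ we have a continuous homomorphism
\[(\alpha,\psi,\rho):\Gal(L/F)\to\zp\times F^\times\times\GL_d(F).\]
Here $\alpha$ comes from the given $\zp$-extension, $\psi(g)=g(\xi)/\xi$, and $\rho$ gives the action on the basis. The image is a compact $p$-adic Lie group, of dimension at most $1$ by hypothesis. Its projection to $\zp$ has open image, so this projection is a local isomorphism. Hence there are $s\in F$ and $A\in M_d(F)$ such that
\[c_\xi(g)=s\alpha(g),\qquad\rho(g)=\exp(\alpha(g)A)\qquad\text{for $g$ near $1$.}\]
We have $s\ne0$ by Thm.~\ref{thm:tate}(1). Thus $\rho(g)=\exp(c_\xi(g)A/s)$, and the basis vectors are $\xi$-analytic. This gives $D\subset D_\xi(C\otimes_LD)$, and the two spaces have the same dimension.
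\end{proof}

\section{Fibre functors}\label{sec:fibre}

In this section we prove Thm.~\ref{thm:introfibre}. The extension $L/K$ is again arbitrary. A \emph{fibre functor over $L$} is an exact $K$-linear tensor functor from $\Rep_{G_K}(C)$ to finite dimensional $L$-vector spaces. We say that $p^\infty$ divides $[L:K]$ if every power of $p$ divides the degree of some finite subextension.

The group $G_L$ acts on $\barD_t(W)$, but in general its stabilizers are not open. We shall correct this action by tensor automorphisms.

\begin{construction}\label{cons:group}
Let $\mathcal T=\Hom(\barK,\barK^\times)$ be the group of abstract homomorphisms. Let $G_L$ act on it by $(gu)(s)=g(u(g^{-1}s))$. Put $\Lambda=p^2\mathcal O_{\barK}$, and
\[\mathcal G=\big\{(u,g)\in\mathcal T\rtimes G_L:\ u(s)=\exp(-s\ell(g))\text{ for all }s\in\Lambda\big\}.\]
This is a subgroup, because $\ell$ is a homomorphism with values in $\zp$. It surjects onto $G_L$, because $\barK^\times$ is divisible. So we have an exact sequence
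\begin{equation}\label{eq:ext}
1\to\Hom(\barK/\Lambda,\mu_{p^\infty})\to\mathcal G\to G_L\to1.
\end{equation}

We give $\mathcal G$ the topology induced from $\big(\prod_{s\in\barK}C^\times\big)\times G_L$. The group operations are continuous, since each $s$ has open stabilizer. If $p^ns\in\Lambda$, then the coordinate $u(s)$ lies in the set of $p^n$-th roots of elements of $\exp(p^ns\zp)$. This set is a compact subgroup of $\barK^\times$. Thus $\mathcal G$ is closed in a product of profinite sets, and \eqref{eq:ext} is an extension of profinite groups with pro-$p$ kernel.
\end{construction}

\begin{theorem}\label{thm:fibre}
There is a fibre functor over $L$ if and only if $p^\infty$ divides $[L:K]$.
\end{theorem}

\begin{proof}
Suppose $p^\infty$ divides $[L:K]$. Then $\mathrm{cd}_p(G_L)\le1$ by \cite[Thm.~7.1.8]{NSW}. Hence every extension of $G_L$ by a pro-$p$ group splits \cite[I, Prop.~16]{Ser}. Let $g\mapsto(u_g,g)$ be a continuous splitting of \eqref{eq:ext}.

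For $u\in\mathcal T$, let $[u]$ be the automorphism of $\barD_t(W)$ which acts on $\barD_t(W)_s$ by the scalar $u(s)$. We have $g[u]g^{-1}=[gu]$, and $N$ commutes with $g$ and with $[u]$. So the formula
\[g*w=[u_g]\exp(-\ell(g)N)\,g(w)\]
defines a semilinear action of $G_L$ on $\barD_t(W)$. It is functorial in $W$ and compatible with tensor products.

Let $w\in\barD_t(W)_s$. For $g$ near $1$ we have $g(w)=\exp(s\ell(g))\exp(\ell(g)N)w$, and therefore
\[g*w=u_g(s)\exp(s\ell(g))\,w.\]
The scalar on the right is continuous in $g$. It is a $p^n$-th root of unity if $p^ns\in\Lambda$. So it equals $1$ near $1$, and the new action has open stabilizers. By Hilbert 90 and Thm.~\ref{thm:bar}, its invariants form a fibre functor over $L$.

Conversely, let $\omega$ be a fibre functor over $L$. Let $P\subset K$ be the group of Sen weights of the one-dimensional objects of $\Rep_{G_K}(C)$. We use the isomorphism
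\[K/P\simeq\mathrm{Br}(K)[p^\infty]=\qp/\zp,\]
which is stated in \cite[\S1.3]{AHLB} and proved in the last section of that paper. Given $r$, choose $s\in K$ whose class in $K/P$ has order $p^r$.

Induce the character $\exp(s\ell)$ from a small open subgroup, extend scalars to $C$, and take a simple subobject $W$. Then $\Theta=s$ on $W$. Let $n=\dim_CW$. The determinant of $W$ has Sen weight $ns$, so $p^r$ divides $n$.

Since $W$ is simple, $A=\End_{G_K}(W)$ is a division algebra. By Lemma~\ref{lem:E}(1), we have $\barK\otimes_KA=M_n(\barK)$. So $A$ is central over $K$, of index $n$. It acts on the $n$-dimensional $L$-vector space $\omega(W)$, which gives $L\otimes_KA\simeq M_n(L)$. Thus $A$ is split by some finite extension $F\subset L$, and $n$ divides $[F:K]$. Since $r$ was arbitrary, $p^\infty$ divides $[L:K]$.
\end{proof}

\end{document}
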